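\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}

\newcommand\cof{\operatorname{cof}}
\newcommand\cell{\operatorname{cell}}
\newcommand\colim{\operatorname{colim}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cn{\mathcal{N}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\cg{\mathcal{G}}
\newcommand\cF{\mathcal{F}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\rest{{\upharpoonright}}

\title{Stability and automatic continuity in cellular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

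\begin{document}

\begin{abstract}
Lieberman, Rosick\'y and Vasey showed that an accessible, retract-closed, coherent and $\aleph_0$-continuous cellular category is combinatorial if and only if it has a stable independence notion. We determine what happens when continuity is not assumed. For a coherent accessible cellular category, stable independence is equivalent to having few Galois types, to the failure of the order property, and to the cellularity of an explicit set of morphisms between small objects. The category is combinatorial exactly when it is stable and $\aleph_0$-continuous. Thus continuity follows from cofibrant generation; an example in abelian groups shows that it does not follow from stability. As applications, we characterize the locally finitely presentable categories whose pure monomorphisms are cofibrantly generated, and the cofibrantly generated left cancellable classes in locally presentable additive categories.
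\end{abstract}

\maketitle

\section{Introduction}

Stability of a first-order theory can be expressed in several equivalent ways \cite{Sh}: there are few types, no formula defines a long order, or there is a well-behaved notion of independence. The last of these was transferred to arbitrary categories in \cite{LRV19}, where a \emph{stable independence notion} is a class of commutative squares subject to a few axioms. It is shown there, for categories of monomorphisms, that stable independence yields few types and rules out the order property. The converse implications are not available in general.

A cellular category \cite{MR} is a cocomplete category $\ck$ with a class $\cm$ of morphisms that contains the isomorphisms and is closed under pushouts and transfinite compositions. It is combinatorial when $\ck$ is locally presentable and $\cm$ is cofibrantly generated. Lieberman, Rosick\'y and Vasey \cite[3.1]{LRV23} linked the two subjects. If $(\ck,\cm)$ is accessible, retract-closed, coherent and $\aleph_0$-continuous, then it is combinatorial if and only if the subcategory $\ck_\cm$ has a stable independence notion. They point to $\aleph_0$-continuity as the restrictive hypothesis. Recently Cox, Kamsma and Rosick\'y \cite{CKR} repaired a gap in the proof and added a version for cellular generation, still assuming coherence and continuity. For classes that are not continuous they characterize cellular generation by other means, namely elementary submodels of the universe and filtrations, rather than by stable independence.

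We settle the case in which continuity is not assumed. Let $(\ck,\cm)$ be a coherent accessible cellular category.
\begin{itemize}
\item The class $\cm$ is necessarily left cancellable, and so retract-closed (Theorem \ref{closed-thm}).
\item The three forms of stability are equivalent in $\ck_\cm$, and they can be tested on small objects (Theorem \ref{stab-thm}). A cospan $X\to Z\leftarrow Y$ determines a morphism $Z_3\to Z_4$, from three copies of $Z$ glued in a path to four copies glued in a cycle. Stability holds if and only if $\cm$ contains these morphisms for all small cospans. Otherwise, every bipartite graph is definable in some object.
\item $(\ck,\cm)$ is combinatorial if and only if it is stable \emph{and} $\aleph_0$-continuous (Theorem \ref{main}). In that case we give an explicit bound on the size of the generators.
\end{itemize}
The last item rests on the fact that a cofibrantly generated class containing the split monomorphisms is automatically $\aleph_0$-continuous and accessible (Theorems \ref{cont-thm} and \ref{acc-thm}). So, of the two implications in \cite[3.1]{LRV23} between cofibrant generation and stable independence, the one leading to stable independence holds without assuming continuity. The other fails without it, even for $\aleph_1$-continuous classes of monomorphisms of abelian groups (Example \ref{ab-ex}). Coherence cannot be omitted either (Example \ref{ba-ex}).

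The test on small objects has concrete consequences. Pure monomorphisms in a locally finitely presentable category are cofibrantly generated if and only if all positive primitive formulas define difunctional relations (Corollary \ref{pure-cor}). Cofibrant generation of pure monomorphisms had been established for additive categories in \cite{LPRV}, and characterized for presheaf categories in \cite{CFKMR}. In a locally presentable additive category, a left cancellable cellular class is cofibrantly generated if and only if it is closed under directed colimits (Corollary \ref{add-cor}).

Two ideas are borrowed. The link between stability and normality of primitive formulas is familiar from the model theory of modules and from Palyutin's work on Horn classes \cite{Pal}, and bipartite graphs witness instability of presheaves in \cite{CFKMR}. The proof of automatic continuity is a non-additive form of the tree module construction \cite{SlT,Sar}; compare also the result of \cite{PR} that a locally presentable abelian category with enough injectives is Grothendieck. We do not use \cite[3.1]{LRV23} or the results of \cite{CKR}, and we do not treat the variant \cite[3.5]{LRV23} for cellular objects. Our reference for accessible categories is \cite{AR}. All results are in ZFC.

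\section{Cellular categories}

Throughout, $\ck$ is a locally presentable category, and $\kappa$ and $\lambda$ are infinite regular cardinals. We write $\ck_\lambda$ for the full subcategory of $\lambda$-presentable objects and $\ck^2$ for the category of morphisms. If $\ck$ is locally $\lambda$-presentable, then so is the category of diagrams in $\ck$ of any finite shape, and its $\lambda$-presentable objects are the diagrams in $\ck_\lambda$.

Given a cellular category $(\ck,\cm)$, let $\ck_\cm$ have all objects of $\ck$ and the morphisms in $\cm$, and let $\cm_\lambda$ consist of the members of $\cm$ that lie in $\ck_\lambda$. The class of transfinite composites of pushouts of members of $\cx$ is denoted $\cell(\cx)$, and its closure under retracts in $\ck^2$ is $\cof(\cx)$. All terms in the next definition except the last are taken from \cite{LRV23}.

\begin{defin}
A cellular category $(\ck,\cm)$ is
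\begin{enumerate}
\item \emph{coherent} if $g,gf\in\cm$ implies $f\in\cm$, and \emph{left cancellable} if $gf\in\cm$ implies $f\in\cm$;
\item \emph{retract-closed} if $\cm$ is closed under retracts in $\ck^2$, and \emph{combinatorial} if $\cm=\cof(\cx)$ for a set $\cx$;
\item \emph{$\lambda$-continuous} if, for every $\lambda$-directed diagram in $\ck_\cm$, the coprojections to its colimit in $\ck$ are in $\cm$, and so is the morphism induced by any cocone in $\cm$;
\item \emph{accessible} if, for some $\lambda$, it is $\lambda$-continuous and both $\ck$ and $\ck_\cm$ are $\lambda$-accessible;
\item \emph{$\lambda$-closed} if it is left cancellable, $\ck$ is locally $\lambda$-presentable, and $\cm$, as a class of objects of $\ck^2$, is closed under $\lambda$-directed colimits.
\end{enumerate}
\end{defin}

A $\lambda$-closed cellular category is $\kappa$-closed for all $\kappa\geq\lambda$. It is also $\lambda$-continuous, since a coprojection is a colimit of diagram morphisms, and an induced morphism is the colimit of the legs of its cocone.

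We view a commutative square
$$
\xymatrix@=2.5pc{
A \ar[r]^{f} & B\\
A_0 \ar[u]^{u} \ar[r]_{f_0} & B_0 \ar[u]_{v}
}
$$
as a morphism $(u,v):f_0\to f$ of $\ck^2$. Its \emph{corner morphism} is $A\sqcup_{A_0}B_0\to B$. The square is \emph{cellular} if its four sides and its corner morphism are in $\cm$.

An \emph{independence notion} $\downarrow$ in a category $\cl$ is a class of commutative squares, called independent, such that for any $m:B\to B'$ the square $(u,v):f_0\to f$ is independent if and only if $(u,mv):f_0\to mf$ is. It is \emph{weakly stable} if it is symmetric, is closed under pasting, completes every span, and has \emph{uniqueness}: for independent squares $(u,v):f_0\to f$ and $(u,v'):f_0\to f'$ there are $m,m'$ with $mf=m'f'$ and $mv=m'v'$. Independent squares are then the morphisms of a subcategory $\cl_\downarrow$ of $\cl^2$. The notion is \emph{stable} if, in addition, $\cl_\downarrow$ is accessible.

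\begin{fact}\label{indep-fact}\
\begin{enumerate}
\item \cite[2.7]{LRV23} In a coherent cellular category, cellular squares form a weakly stable independence notion in $\ck_\cm$.
\item \cite[3.26, 3.27]{LRV19} If $\downarrow$ is a stable independence notion in $\cl$, then $\cl$ is accessible and $\cl_\downarrow$ is closed in $\cl^2$ under $\kappa$-directed colimits for some $\kappa$.
\end{enumerate}
\end{fact}

Let $\ck$ be locally $\lambda$-presentable. A morphism $t$ is \emph{$\lambda$-pure} if, for every square $(u,v):g\to t$ with $g$ in $\ck_\lambda$, the morphism $u$ factors through $g$. Such a $t$ is a $\lambda$-directed colimit in $\ck^2$ of split monomorphisms \cite[2.30]{AR}. Call an infinite cardinal $\mu$ \emph{$\lambda$-suitable} if $\mu^{<\lambda}=\mu$ and a skeleton of $\ck_\lambda$ has at most $\mu$ morphisms. Then $\mu\geq\lambda$, and $\mu$ is $\lambda$-suitable for $\ck^2$ as well. We need a quantitative form of \cite[2.33]{AR}.

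\begin{lem}\label{pure-lem}
Let $\ck$ be locally $\lambda$-presentable, and let $\mu,\nu$ be $\lambda$-suitable.
\begin{enumerate}
\item Every object is a $\mu^+$-directed colimit of $\mu^+$-presentable objects in which the diagram morphisms and the coprojections are $\lambda$-pure.
\item Let $A$ be $\mu^+$-presentable. Then $|\ck(X,A)|\leq\mu$ if $X$ is $\lambda$-presentable, and $|\ck(X,A)|\leq\mu^\nu$ if $X$ is $\nu^+$-presentable.
\end{enumerate}
\end{lem}
\begin{proof}
Write $L=\colim_{i\in I}L_i$, with $I$ $\lambda$-directed and $L_i\in\ck_\lambda$. Consider the $\lambda$-directed subsets $J\subseteq I$ of size at most $\mu$ with the following property. If $i\in J$, $g:U\to V$ is in $\ck_\lambda$, and a composite $U\to L_i\to L$ factors through $g$, then $U\to L_i\to L_j$ factors through $g$ for some $j\geq i$ in $J$. Such a $j$ always exists in $I$. Closing off in $\lambda$ steps, we see that any subset of $I$ of size at most $\mu$ lies in such a $J$. So $L$ is the $\mu^+$-directed colimit of the $\mu^+$-presentable objects $L_J=\colim_{j\in J}L_j$. Each $L_J\to L$ is $\lambda$-pure by construction, and hence so is its first factor $L_J\to L_{J'}$. This proves (1).

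A $\mu^+$-presentable object is therefore a retract of a $\lambda$-directed colimit of at most $\mu$ objects of $\ck_\lambda$. Applied to $A$, this gives the first bound in (2). The same observation for $X$ and $\nu$ gives the second.
\end{proof}

\begin{lem}\label{split-lem}
If an accessible cellular category $(\ck,\cm)$ is coherent or retract-closed, then $\cm$ contains all split monomorphisms.
\end{lem}
\begin{proof}
Apply the uniformization theorem \cite[2.19]{AR} to $\ck_\cm\to\ck$. It gives arbitrarily large $\lambda$ such that $(\ck,\cm)$ is $\lambda$-continuous and
\begin{equation}\tag{$*$}
\text{every object is a $\lambda$-directed colimit in $\ck_\cm$ of objects of $\ck_\lambda$.}
\end{equation}
Let $s:A\to B$ have a retraction $r$, and take such a $\lambda$ with $A\in\ck_\lambda$. For $S\subseteq\lambda$, let $B_S$ be the coproduct in $A/\ck$ of $S$ copies of $s$. Let $p:B_\lambda\to A$ be $r$ on each copy. By $(*)$, the morphism $A\to B_\lambda$ factors as $mc$, where $m:C\to B_\lambda$ is in $\cm$ and $C\in\ck_\lambda$.

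Let $q:A\to Q$ be the pushout of $m$ along $pm$. Then $q\in\cm$, and $p$ induces a retraction of $q$. Since $pmc=1_A$, the morphism $B_\lambda\to Q$ is a morphism under $A$. Now $m$ factors through some $B_S$ with $|S|<\lambda$, so
$$Q\cong (B_S\sqcup_C A)\sqcup_A B_{\lambda\setminus S}.$$
As $\lambda\setminus S$ is infinite, $Q\cong Q\sqcup_A B$ under $A$. Hence the composite
$$A\xrightarrow{\ s\ }B\xrightarrow{\ q'\ }Q\sqcup_A B$$
is in $\cm$. So is $q'$, being a pushout of $q$, and coherence gives $s\in\cm$. In the retract-closed case, note that the retraction of $q$ induces a retraction of $q'$, so that $s$ is a retract of $q's$.
\end{proof}

\begin{thm}\label{closed-thm}
A cellular category is coherent and accessible if and only if it is $\lambda$-closed for some $\lambda$. A $\lambda$-closed cellular category is retract-closed and contains all $\lambda$-pure morphisms.
\end{thm}
\begin{proof}
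Let $(\ck,\cm)$ be coherent and accessible. Suppose $f:A\to B$ and $g:B\to C$ satisfy $gf\in\cm$. The coprojection $B\to B\sqcup_AC$ is a pushout of $gf$, so it is in $\cm$. The coprojection $C\to B\sqcup_AC$ has the retraction $(g,1_C)$, so it is in $\cm$ by Lemma \ref{split-lem}. Therefore $A\to B\sqcup_AC$ is in $\cm$, and $f\in\cm$ by coherence. Thus $\cm$ is left cancellable.

Take $\lambda$ as in $(*)$, with $\ck$ locally $\lambda$-presentable, and let $f:A\to B$ be a $\lambda$-directed colimit in $\ck^2$ of morphisms $f_i\in\cm$. To prove $f\in\cm$ it suffices, by $(*)$ and $\lambda$-continuity, to prove $fx\in\cm$ for every $x:X\to A$ in $\cm$ with $X\in\ck_\lambda$. By $(*)$, $fx=mg$ with $m\in\cm$ and $g$ in $\ck_\lambda$. The square $(x,m):g\to f$ factors through some $(x_i,m_i):g\to f_i$. Left cancellation gives $x_i\in\cm$. Hence $m_ig=f_ix_i\in\cm$, so $g\in\cm$ and $fx\in\cm$.

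Conversely, let $(\ck,\cm)$ be $\lambda$-closed. It is coherent and $\lambda$-continuous. It contains the split monomorphisms, and therefore the $\lambda$-pure morphisms. Let $\mu$ be $\lambda$-suitable. By left cancellation, objects that are $\mu^+$-presentable in $\ck$ remain so in $\ck_\cm$. So $\ck_\cm$ is $\mu^+$-accessible by Lemma \ref{pure-lem}. Finally, if $f$ is a retract of $f'\in\cm$, then the pushout of $f'$ along the retraction of its domain has $f$ as a first factor. Hence $f\in\cm$.
\end{proof}

\section{Stability}

In this section $(\ck,\cm)$ is a $\lambda$-closed cellular category. By Theorem \ref{closed-thm}, this covers every coherent accessible one. A morphism $X\to A$ of $\ck$ plays the role of a tuple of elements of $A$.

\begin{defin}
For $x:X\to A$ and $y:X\to B$, write $x\preceq y$ if the coprojection $B\to A\sqcup_XB$ is in $\cm$. Write $x\equiv y$ if $x\preceq y$ and $y\preceq x$.
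\end{defin}

\begin{lem}\label{preorder}\
\begin{enumerate}
\item $x\preceq y$ if and only if $hx=my$ for some morphism $h$ and some $m\in\cm$. Likewise, $x\equiv y$ if and only if $m'x=my$ for some $m,m'\in\cm$.
\item The relation $\preceq$ is a preorder. We have $x\preceq hx$ for every $h$, and $x\equiv mx$ for $m\in\cm$.
\item For each $X$, there is only a set of $\equiv$-classes of morphisms with domain $X$.
\item Let $t$ be a $\lambda$-directed colimit in $\ck^2$, with coprojections $(u_i,v_i):g_i\to t$. If $g_i\preceq u_i$ for all $i$, then $t\in\cm$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from left cancellation. If $hx=my$ and $h'y=m'z$ with $m,m'\in\cm$, then pushing out $m$ along $h'$ shows that $x\preceq z$. The rest of (2) is immediate from (1). For (3), choose a $\lambda$-suitable $\mu$ such that $X$ is $\mu^+$-presentable. By Lemma \ref{pure-lem}, every $x$ is equivalent to a morphism with $\mu^+$-presentable codomain. For (4), note that $t$ is the $\lambda$-directed colimit of the pushouts of $g_i$ along $u_i$.
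\end{proof}

\begin{defin}\
\begin{enumerate}
\item A \emph{Galois type} of shape $X$ over $A$ is the $\equiv$-class of a morphism $(f,b):A\sqcup X\to B$ with $f\in\cm$. The set of these is $S_X(A)$.
\item $\ck_\cm$ has the \emph{order property} if there is an object $X$ such that, for every ordinal $\theta$, there are $D$ and $c_i:X\to D$ ($i<\theta$) with $(c_i,c_j)\not\equiv(c_l,c_k)$ whenever $i<j$ and $k<l$.
\end{enumerate}
\end{defin}

By Lemma \ref{preorder}(1), these are the usual notions (see \cite{LRV19}), with tuples replaced by morphisms.

\begin{defin}\label{formula-def}
A \emph{formula} is a morphism $\varphi=(\varphi_X,\varphi_Y):X\sqcup Y\to Z$. It is \emph{$\lambda$-small} if $X,Y,Z\in\ck_\lambda$. For $a:X\to D$ and $b:Y\to D$, write $D\models\varphi(a,b)$ if $\varphi\preceq(a,b)$. The formula is \emph{normal} if, in every object $D$,
$$D\models\varphi(a,b'),\quad D\models\varphi(a',b'),\quad D\models\varphi(a',b)\qquad\text{imply}\qquad D\models\varphi(a,b).$$
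Let $Z_3$ be the colimit of
$$Z\xleftarrow{\ \varphi_Y\ }Y\xrightarrow{\ \varphi_Y\ }Z\xleftarrow{\ \varphi_X\ }X\xrightarrow{\ \varphi_X\ }Z,$$
with coprojections $z_1,z_2,z_3:Z\to Z_3$. The \emph{zigzag morphism} $\zeta_\varphi:Z_3\to Z_4$ is the pushout of $\varphi$ along $(z_1\varphi_X,z_3\varphi_Y)$.
\end{defin}

Thus $D\models\varphi(a,b)$ means that $(ma,mb)$ factors through $\varphi$ for some $m\in\cm$. By Lemma \ref{preorder}(2), satisfaction is preserved by all morphisms and reflected by those in $\cm$.

\begin{lem}\label{zigzag-lem}
A formula $\varphi$ is normal if and only if $\zeta_\varphi\in\cm$. If all $\lambda$-small formulas are normal, then all formulas are.
\end{lem}
\begin{proof}
The condition $\zeta_\varphi\in\cm$ says that $Z_3\models\varphi(z_1\varphi_X,z_3\varphi_Y)$, which is an instance of normality. Conversely, assume the three premises of normality in $D$. Composing with three morphisms of $\cm$ in turn, we obtain $m:D\to D'$ in $\cm$ such that the images of all three pairs factor through $\varphi$. This gives a morphism $Z_3\to D'$ carrying $(z_1\varphi_X,z_3\varphi_Y)$ to $(ma,mb)$. So if $\zeta_\varphi\in\cm$, then $D'\models\varphi(ma,mb)$ and hence $D\models\varphi(a,b)$.

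Every cospan is a $\lambda$-directed colimit of cospans in $\ck_\lambda$, and $\varphi\mapsto\zeta_\varphi$ preserves colimits. This gives the second statement.
\end{proof}

\begin{lem}\label{ip-lem}
Suppose $\varphi$ is not normal. For every relation $R\subseteq I\times J$ there are an object $D$ and morphisms $a_i:X\to D$, $b_j:Y\to D$ such that $D\models\varphi(a_i,b_j)$ if and only if $(i,j)\in R$.
\end{lem}
\begin{proof}
Take a copy of $X$ for each $i\in I$ and a copy of $Y$ for each $j\in J$. For each $(i,j)\in R$, take a copy of $Z$, receiving $\varphi_X$ from the $i$th copy of $X$ and $\varphi_Y$ from the $j$th copy of $Y$. Let $D$ be the colimit, with coprojections $a_i$ and $b_j$. Clearly $D\models\varphi(a_i,b_j)$ for $(i,j)\in R$.

Suppose $(i,j)\notin R$. Define $h:D\to Z_3$ by
$$ha_i=z_1\varphi_X,\quad ha_k=z_2\varphi_X\ (k\neq i),\quad hb_j=z_3\varphi_Y,\quad hb_l=z_2\varphi_Y\ (l\neq j).$$
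On the copy of $Z$ indexed by $(k,l)\in R$, let $h$ be $z_1$ if $k=i$, $z_3$ if $l=j$, and $z_2$ otherwise. By Lemma \ref{zigzag-lem}, $Z_3\not\models\varphi(ha_i,hb_j)$. Hence $D\not\models\varphi(a_i,b_j)$.
\end{proof}

\begin{lem}\label{square-lem}
Suppose all $\lambda$-small formulas are normal. If $(u,v):f_0\to f$ is $\lambda$-pure in $\ck^2$ and $f\in\cm$, then $(u,v)$ is a cellular square.
\end{lem}
\begin{proof}
The square is a $\lambda$-directed colimit of split monomorphisms of $\ck^2$, so $u,v\in\cm$. Since $vf_0=fu$, also $f_0\in\cm$. Write $f_0:A_0\to B_0$ and $f:A\to B$. Let $i:A\to P$ and $j:B_0\to P$ be the coprojections to $P=A\sqcup_{A_0}B_0$, and let $t:P\to B$ be the corner morphism.

Express the square as a $\lambda$-directed colimit of commutative squares in $\ck_\lambda$. A typical one consists of a span $X\leftarrow W\to Y$ and a cospan $\varphi:X\sqcup Y\to Z$. Its coprojection has components $a:X\to A$, $b:Y\to B_0$ and $z:Z\to B$ with $z\varphi=(fa,vb)$. The morphism $t$ is the colimit of the corner morphisms $X\sqcup_WY\to Z$, and $X\sqcup Y\to X\sqcup_WY$ is an epimorphism. By Lemma \ref{preorder}(4), it therefore suffices to prove $P\models\varphi(ia,jb)$.

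We have a commutative square in $\ck^2$
$$
\xymatrix@C=4pc@R=2.5pc{
f_0 \ar[r]^{(u,v)} & f\\
(0\to Y) \ar[u]^{(!,b)} \ar[r]_-{(!,\varphi_Y)} & \varphi_X \ar[u]_{(a,z)}
}
$$
whose lower objects are $\lambda$-presentable. Purity yields $a_0:X\to A_0$ and $z_0:Z\to B_0$ with $z_0\varphi=(f_0a_0,b)$. Put $a'=ua_0$. The morphisms $z$, $vz_0$ and $jz_0$ show that
$$B\models\varphi(fa,vb),\qquad B\models\varphi(fa',vb),\qquad P\models\varphi(ia',jb).$$
Let $m:P\to Q$ be the pushout of $f$ along $i$, with $n:B\to Q$ and $nf=mi$. Then $m\in\cm$, and $Q$ satisfies $\varphi(mia,nvb)$, $\varphi(mia',nvb)$ and $\varphi(mia',mjb)$. By normality, $Q\models\varphi(mia,mjb)$. Since $m\in\cm$, we conclude that $P\models\varphi(ia,jb)$.
\end{proof}

\begin{thm}[Stability theorem]\label{stab-thm}
Let $(\ck,\cm)$ be a $\lambda$-closed cellular category. The following are equivalent:
\begin{enumerate}
\item $\ck_\cm$ has a stable independence notion.
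\item Cellular squares form a stable independence notion in $\ck_\cm$.
\item For some $\lambda$-suitable $\nu$ and all infinite $\mu=\mu^\nu$, we have $|S_X(A)|\leq\mu$ whenever $X\in\ck_\lambda$ and $A\in\ck_{\mu^+}$.
\item For some $\lambda$-suitable $\mu$, we have $|S_X(A)|<2^\mu$ whenever $X\in\ck_\lambda$ and $A\in\ck_{\mu^+}$.
\item $\ck_\cm$ does not have the order property.
\item $\zeta_\varphi\in\cm$ for every $\lambda$-small formula $\varphi$.
\end{enumerate}
If they hold and $\mu$ is $\lambda$-suitable, then each $f\in\cm$ is a $\mu^+$-directed colimit of members of $\cm_{\mu^+}$ along cellular squares.
\end{thm}
\begin{proof}
It is clear that (2) implies (1). Also (3) implies (4), since an infinite $\mu=\mu^\nu$ is $\lambda$-suitable when $\nu$ is.

(1) implies (3): Let $\downarrow$ be stable. By Fact \ref{indep-fact}(2) and $\lambda$-continuity, there is $\kappa\geq\lambda$ such that $(\ck_\cm)_\downarrow$ is $\kappa$-accessible and its inclusion in $\ck^2$ preserves $\kappa$-directed colimits. Let $\cg$ be a set of representatives of its $\kappa$-presentable objects. Choose a $\lambda$-suitable $\nu\geq|\cg|$ with $\cg\subseteq\cm_{\nu^+}$.

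Given $f:A\to B$ in $\cm$ and $b:X\to B$, there is an independent square $(u,v):g\to f$ with $g\in\cg$ and $b=vb_0$ for some $b_0$. By uniqueness, the triple $(g,u,b_0)$ determines the type of $(f,b)$. By Lemma \ref{pure-lem}(2), there are at most $\nu\cdot\mu^\nu\cdot\nu=\mu$ such triples.

Each of (4) and (5) implies (6): Suppose that a $\lambda$-small formula $\varphi$ is not normal. Apply Lemma \ref{ip-lem} to the order relation on an ordinal $\theta$. The morphisms $c_i=(a_i,b_i)$ witness the order property.

Next, let $\mu$ be $\lambda$-suitable, and apply Lemma \ref{ip-lem} to the membership relation between $I=\mu$ and $J=\mathcal{P}(\mu)$. By Lemma \ref{pure-lem}, all the $a_i$ factor through one $f:A\to D$ in $\cm$ with $A\in\ck_{\mu^+}$. If $(f,b_j)\equiv(f,b_k)$, then $(a_i,b_j)\equiv(a_i,b_k)$ for all $i$, so $j=k$. Thus $|S_Y(A)|\geq 2^\mu$.

(6) implies (5): Suppose $X$ witnesses the order property. Take $\theta$ large enough to apply the Erd\H{o}s--Rado theorem to the coloring of pairs by $\equiv$-classes, which form a set by Lemma \ref{preorder}(3). We obtain four terms of the sequence, renumbered in order as $c_0,\dots,c_3$, such that all $(c_k,c_l)$ with $k<l$ are equivalent. The formula $\varphi=(c_0,c_1):X\sqcup X\to D$ is normal by Lemma \ref{zigzag-lem}. It holds of $(c_2,c_3)$, $(c_0,c_3)$ and $(c_0,c_1)$, hence of $(c_2,c_1)$. So $(c_1,c_2)\preceq(c_2,c_1)$. Interchanging the two summands gives the reverse inequality, and $(c_1,c_2)\equiv(c_2,c_1)$ is a contradiction.

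(6) implies (2): Let $\cl$ be the category of members of $\cm$ and cellular squares, and let $\mu$ be $\lambda$-suitable. By Fact \ref{indep-fact}(1), it suffices to show that $\cl$ is $\mu^+$-accessible.

A $\lambda$-directed colimit of cellular squares, taken in the category of squares, is cellular, because sides and corner morphisms commute with colimits. Given a $\lambda$-directed diagram in $\cl$, each coprojection to its colimit in $\ck^2$ is such a colimit of squares. So is the morphism induced by a cocone in $\cl$. Thus $\cl$ is closed under $\lambda$-directed colimits in $\ck^2$.

By Lemma \ref{pure-lem} for $\ck^2$ and Lemma \ref{square-lem}, every $f\in\cm$ is a $\mu^+$-directed colimit in $\cl$ of members of $\cm_{\mu^+}$. This is also the last assertion of the theorem.

It remains to see that members of $\cm_{\mu^+}$ are $\mu^+$-presentable in $\cl$. They are so in $\ck^2$, and it is enough to check the following: given squares $f_0\to f_1\to f_2$ such that the second and the composite are cellular, the first is cellular. Write $f_k:A_k\to B_k$. The sides of the first square are in $\cm$ by left cancellation. Its corner morphism is a first factor of
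$$A_1\sqcup_{A_0}B_0\to A_2\sqcup_{A_0}B_0\to B_2,$$
which is a pushout of $A_1\to A_2$ followed by the corner morphism of the composite. So it is in $\cm$ too.
\end{proof}

We call a coherent accessible cellular category \emph{stable} if it satisfies these conditions. By (1), the choice of $\lambda$ is immaterial.

\begin{rem}
Only finite compositions have been used so far. Theorems \ref{closed-thm} and \ref{stab-thm} therefore also apply to classes not known to be closed under transfinite compositions, such as the $\lambda$-pure morphisms. Independence in such ``pre-cellular'' categories is studied in \cite{CP}.
\end{rem}

\section{Combinatorial categories}

We use the following results on cell complexes.

\begin{fact}\label{cell-fact}
Let $\lambda$ be uncountable, $\ck$ locally $\lambda$-presentable, and $\cx$ a set of morphisms of $\ck_\lambda$.
\begin{enumerate}
\item \cite[B.1]{MRV} If $\cm=\cof(\cx)$, then $\cm=\cell(\cm_\lambda)$.
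\item Let $f:A\to E$ be in $\cell(\cx)$, and let $\kappa\geq\lambda$. Then $f$ is a $\kappa$-directed colimit in $A/\ck$ of morphisms $A\to E_s$, each a composite of fewer than $\kappa$ pushouts of members of $\cx$, such that all $E_s\to E_{s'}$ and $E_s\to E$ are in $\cell(\cx)$. In particular, the $E_s$ are $\kappa$-presentable if $A$ is.
\item \cite[3.8]{MR} If $(\cl,\cn)$ is combinatorial and $F:\ck\to\cl$ preserves colimits, then $(\ck,F^{-1}\cn)$ is combinatorial.
\end{enumerate}
\end{fact}

Part (2) is the fat small object argument. By \cite[4.11]{MRV}, $f$ is the composite of a $\lambda$-good diagram whose links are pushouts of members of $\cx$. The $E_s$ are the colimits over its nonempty initial segments of size less than $\kappa$, and \cite[A.1.5.6]{Lu} gives their properties.

We also note that a morphism of a locally $\lambda$-presentable category with the right lifting property against all morphisms of $\ck_\lambda$ is an isomorphism. Indeed, lifting against $0\to U$ and $U\sqcup U\to U$ shows that $\ck(U,-)$ inverts it for each $U\in\ck_\lambda$. By the small object argument, the morphisms of $\ck_\lambda$ therefore generate all morphisms.

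The next two theorems do not assume coherence.

\begin{thm}[Automatic continuity]\label{cont-thm}
Let $(\ck,\cm)$ be combinatorial, and suppose that $\cm$ contains all split monomorphisms. If $(A_i)_{i\in I}$ is a directed diagram in $\ck$ and $(A_i\to B)_{i\in I}$ is a cocone of morphisms in $\cm$, then $\colim A_i\to B$ is in $\cm$. Moreover, $(\ck,\cm)$ is $\aleph_0$-continuous.
\end{thm}
\begin{proof}
Write $\cm=\cell(\cx)$, with $\cx$ and $\lambda$ as in Fact \ref{cell-fact}. First let $I$ be a regular cardinal $\kappa$, and let $h:A\to B$ be the morphism induced on $A=\colim_{i<\kappa}A_i$. Choose a strong limit cardinal $\chi>\kappa+\lambda$ of cofinality $\kappa$ such that $B$ and all $A_i$ are $\chi^+$-presentable. Then $\chi^{<\kappa}=\chi<\chi^\kappa$.

Order the sequences in $\chi$ of length at most $\kappa$ by extension. Let $T$ be the set of those of length less than $\kappa$, and call the others \emph{branches}. Define a diagram $G$ on this poset by sending sequences of length $i<\kappa$ to $A_i$ and branches to $B$, with the given morphisms. The given cocone and $1_B$ form a cocone from $G$ to $B$. So if a subposet $U$ contains a branch, the coprojection $B\to\colim_UG$ at that branch is a split monomorphism. It follows that
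\begin{equation}\tag{$\dagger$}
G\eta\to\colim\nolimits_UG\ \text{ is in $\cm$ whenever $\eta\in U$ lies below a branch in $U$.}
\end{equation}
For a set $W$ of branches put $E_W=\colim_{T\cup W}G$. Let $E=\colim G$, with canonical morphisms $e_W:E_W\to E$ and $\pi:E\to B$. Call $W$ \emph{dense} if each element of $T$ lies below a member of $W$. A branch $\rho$ determines a morphism $j_\rho:A=\colim_{i<\kappa}G(\rho\rest i)\to E_\emptyset$.

We claim that if $W$ is dense and $\rho\notin W$, then the composite
$$k:A\xrightarrow{\ j_\rho\ }E_\emptyset\to E_W$$
is in $\cm$. For $i<\kappa$, let $U_i$ consist of $\rho\rest i$ and its proper extensions $\eta\in T\cup W$ with $\eta(i)\neq\rho(i)$. Since $\rho\notin W$, the poset $T\cup W$ is obtained from the chain $(\rho\rest i)_{i<\kappa}$ by attaching each $U_i$ at its least element. Hence $k$ is a pushout of the coproduct of the morphisms $A_i\to\colim_{U_i}G$. By density each $U_i$ contains a branch, so these morphisms are in $\cm$ by $(\dagger)$. The claim follows.

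By $(\dagger)$, $A_0\to E$ is in $\cm$. As $|T|=\chi$, the object $E_\emptyset$ is $\chi^+$-presentable. So Fact \ref{cell-fact}(2) gives a factorization $e_\emptyset=mc$, where $m:C\to E$ is in $\cm$ and $C$ is $\chi^+$-presentable. Now $E$ is the $\chi^+$-directed colimit of the $E_W$ with $W$ dense and $|W|\leq\chi$. Hence $m=e_Wd$ for some such $W$ and some $d:C\to E_W$. Enlarging $W$, we may assume that $dc$ is the canonical morphism $E_\emptyset\to E_W$.

Since $\chi^\kappa>\chi$, there is a branch $\rho\notin W$. Let $\beta:B\to E$ be the coprojection at $\rho$, so that $\pi\beta=1_B$ and $\beta h=e_\emptyset j_\rho$. Form the pushout
$$
\xymatrix@=2.5pc{
E_W \ar[r]^{m'} & E'\\
C \ar[u]^{d} \ar[r]_{m} & E \ar[u]_{d'}
}
$$
and let $r:E'\to E$ be induced by $e_W$ and $1_E$. Then
$$d'\beta h=d'mcj_\rho=m'dcj_\rho=m'k,$$
which is in $\cm$ by the claim. As $\pi r$ is a retraction of $d'\beta$, the morphism $h$ is a retract of $m'k$. So $h\in\cm$.

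For general $I$, use induction on $|I|$, the finite case being trivial. An infinite directed poset is the union of a continuous chain of directed subposets $I_\alpha$ of smaller cardinality \cite[1.6]{AR}. Each $\colim_{I_\alpha}A_i\to B$ is in $\cm$ by induction. The case already proved, applied to a cofinal subchain, gives the first statement.

Finally, for a diagram in $\ck_\cm$ we show by the same induction that the coprojections are in $\cm$. The induction hypothesis and the first statement show that each $\colim_{I_\alpha}A_i\to\colim_{I_{\alpha+1}}A_i$ is in $\cm$. A coprojection to the full colimit is a coprojection to some $\colim_{I_\alpha}A_i$, followed by a transfinite composite of these morphisms.
\end{proof}

\begin{thm}\label{acc-thm}
A combinatorial cellular category $(\ck,\cm)$ is accessible if and only if $\cm$ contains all split monomorphisms.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{split-lem}. Suppose $\cm=\cell(\cx)$ contains the split monomorphisms, with $\cx$ and $\lambda$ as in Fact \ref{cell-fact}. By Theorem \ref{cont-thm}, $(\ck,\cm)$ is $\aleph_0$-continuous.

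\emph{Step 1: the class $\cm'$ of all $g:X\to Y$ such that $1\sqcup g:Y\sqcup X\to Y\sqcup Y$ is in $\cm$ is cofibrantly generated.} Let $\cn$ be the class of morphisms of $\ck^2$ whose corner morphism is in $\cm$. These are the morphisms with the left lifting property against $(1_U,p):1_U\to p$ for every $p:U\to V$ having the right lifting property against $\cx$. So $\cn$ is closed under pushouts, transfinite compositions and retracts.

A square $(u,v):f_0\to f$ with corner morphism $t:P\to B$ is a pushout of $(u,u):1_{A_0}\to 1_A$ followed by a pushout of $(1_0,t):(0\to P)\to(0\to B)$. Hence $\cn$ is generated by the squares $(g,g)$ with $g$ in $\ck_\lambda$, together with the squares $(1_0,g)$ with $g\in\cx$. The functor $F:\ck\to\ck^2$ that sends $E$ to the first coprojection $E\to E\sqcup E$ preserves colimits, and $\cm'=F^{-1}\cn$. Now apply Fact \ref{cell-fact}(3).

By Fact \ref{cell-fact}(1), $\cm'=\cell(\cy)$ for a set $\cy$. Fix $\kappa\geq\lambda$ with $|\cy|<\kappa$ and $\cy$ contained in $\ck_\kappa$.

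\emph{Step 2: every object $E$ is a $\kappa$-directed colimit in $\ck_\cm$ of objects of $\ck_\kappa$.} Since $E\to E\sqcup E$ splits, $0\to E$ is in $\cm'$. Let $C$ be the coproduct of those codomains of members of $\cy$ that admit a morphism to $E$. By Fact \ref{cell-fact}(2), a chosen morphism $C\to E$ factors through some $E_0\to E$ in $\cell(\cy)$ with $E_0\in\ck_\kappa$.

Each step $E_\alpha\to E_{\alpha+1}$ of this cell complex is a pushout of some $g:X\to Y$ in $\cy$ along some $x:X\to E_\alpha$. As $Y$ maps to $E$, there is a morphism $y:Y\to C\to E_0\to E_\alpha$. The step is then also the pushout of $1\sqcup g\in\cm$ along $(y,x)$. So $E_0\to E$ is in $\cm=\cell(\cx)$, and a second application of Fact \ref{cell-fact}(2) finishes Step 2.

\emph{Step 3: each $X\in\ck_\kappa$ is $\kappa$-presentable in $\ck_\cm$.} Let $B=\colim B_i$ be a $\kappa$-directed colimit in $\ck_\cm$, and let $x:X\to B$ be in $\cm$. We must factor $x$ through a morphism $X\to B_j$ in $\cm$; essential uniqueness is inherited from $\ck$. Apply Fact \ref{cell-fact}(2) to $x$, obtaining $B=\colim E_s$ with $E_s\in\ck_\kappa$. Using Step 2 for the $B_i$, choose inductively a chain of morphisms over $B$
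$$X\to E_{s_0}\to C_0\to E_{s_1}\to C_1\to\cdots.$$
Here each $E_{s_n}\to E_{s_{n+1}}$ is a diagram morphism, $C_n\in\ck_\kappa$, and $C_n\to B$ factors through a chosen $C_n\to B_{i_n}$ in $\cm$.

Let $C_\omega$ be the colimit of the chain. Then $X\to C_\omega$ is in $\cm$, since it is the composite of $X\to E_{s_0}\to E_{s_1}\to\cdots$. As $\kappa$ is uncountable, for some $j$ above all $i_n$ the morphisms $C_n\to B_{i_n}\to B_j$ form a cocone. By Theorem \ref{cont-thm}, $C_\omega\to B_j$ is in $\cm$. So $X\to C_\omega\to B_j$ is the required factorization.
\end{proof}

\begin{thm}[Main theorem]\label{main}
Let $(\ck,\cm)$ be a coherent cellular category with $\ck$ locally presentable. The following are equivalent:
\begin{enumerate}
\item $(\ck,\cm)$ is $\aleph_0$-continuous and $\ck_\cm$ has a stable independence notion.
\item $(\ck,\cm)$ is $\aleph_0$-continuous, accessible, and satisfies any one of the conditions of Theorem \ref{stab-thm}.
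\item $(\ck,\cm)$ is combinatorial and accessible.
\item $(\ck,\cm)$ is combinatorial and $\cm$ contains all split monomorphisms.
\end{enumerate}
If they hold, $(\ck,\cm)$ is $\lambda$-closed, and $\mu$ is $\lambda$-suitable, then $\cm=\cell(\cm_{\mu^+})$.
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by Fact \ref{indep-fact}(2) and Theorems \ref{closed-thm} and \ref{stab-thm}. Conditions (3) and (4) are equivalent by Theorem \ref{acc-thm}.

(3) implies (2): Continuity follows from (4) and Theorem \ref{cont-thm}. By Theorem \ref{closed-thm} and Fact \ref{cell-fact}(1), there is an uncountable $\lambda$ such that $(\ck,\cm)$ is $\lambda$-closed and $\cm=\cell(\cm_\lambda)$. Let $\mu$ be $\lambda$-suitable, $X\in\ck_\lambda$ and $A\in\ck_{\mu^+}$.

By Fact \ref{cell-fact}(2) with $\kappa=\lambda$, each type in $S_X(A)$ is represented by a pair $(f,b)$ in which $f$ is a composite of fewer than $\lambda$ pushouts of members of $\cm_\lambda$. All objects in such a composite are $\mu^+$-presentable. So by Lemma \ref{pure-lem}(2), at each step there are at most $\mu$ choices of a cell and an attaching morphism. Up to isomorphism under $A$, this leaves at most $\mu^{<\lambda}=\mu$ choices of $f$, and for each of them at most $\mu$ choices of $b$. Hence $|S_X(A)|\leq\mu$, and condition (4) of Theorem \ref{stab-thm} holds.

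(2) implies (3): Let $(\ck,\cm)$ be $\lambda$-closed and let $\mu$ be $\lambda$-suitable. Since $\cm$ is retract-closed, it suffices to prove $\cm=\cell(\cm_{\mu^+})$. Given $f:A\to B$ in $\cm$, we build a smooth chain $(A_\alpha)$ with a cocone $f_\alpha:A_\alpha\to B$ in $\cm$, starting from $f_0=f$.

Suppose we are handed a square $g\to f_\alpha$ with $g$ in $\ck_\lambda$. By Theorem \ref{stab-thm}, it factors through a cellular square $f'\to f_\alpha$ with $f'\in\cm_{\mu^+}$. Let $f_{\alpha+1}:A_{\alpha+1}\to B$ be the corner morphism of the latter. Then $f_{\alpha+1}\in\cm$, the morphism $A_\alpha\to A_{\alpha+1}$ is a pushout of $f'$, and the composite square $g\to f_{\alpha+1}$ has a diagonal. At limit stages we take colimits, and $f_\alpha\in\cm$ by $\aleph_0$-continuity.

We proceed in $\lambda$ rounds. In each round we treat, one after another, all squares into the morphism reached at the start of that round, with $g$ in a skeleton of $\ck_\lambda$. Let $f_\delta$ be the colimit after all rounds. Every square $g\to f_\delta$ with $g$ in $\ck_\lambda$ comes from the start of some round, so it has a diagonal. Thus $f_\delta$ is an isomorphism, and $f\in\cell(\cm_{\mu^+})$.
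\end{proof}

\section{Applications and examples}

In a locally finitely presentable category, the pure (that is, $\aleph_0$-pure) monomorphisms form an $\aleph_0$-closed cellular class; see \cite[\S2]{LPRV}. Recall that a relation $R$ is \emph{difunctional} if $aRb'$, $a'Rb'$ and $a'Rb$ imply $aRb$.

\begin{cor}\label{pure-cor}
Let $\ck$ be locally finitely presentable. The following are equivalent:
\begin{enumerate}
\item Pure monomorphisms are cofibrantly generated.
\item For every cospan $X\xrightarrow{\varphi_X}Z\xleftarrow{\varphi_Y}Y$ of finitely presentable objects and every object $D$, the relation $\{(z\varphi_X,z\varphi_Y): z\in\ck(Z,D)\}$ is difunctional.
\item Every $\aleph_0$-closed cellular class in $\ck$ is cofibrantly generated.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{main}, an $\aleph_0$-closed class is cofibrantly generated if and only if it contains $\zeta_\varphi$ for all $\aleph_0$-small $\varphi$. A pure morphism between finitely presentable objects splits, and split monomorphisms belong to every such class. So both (1) and (3) say that these $\zeta_\varphi$ split. Now $\zeta_\varphi$ splits if and only if $(z_1\varphi_X,z_3\varphi_Y)$ factors through $\varphi$. By the universal property of $Z_3$, this is condition (2).
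\end{proof}

In a finitary variety, (2) says that each positive primitive formula $\psi(\bar x,\bar y)$ defines a difunctional relation in every algebra. It fails for groups because of $xy=yx$, and for commutative rings because of $xy=0$. For abelian groups, Theorem \ref{main} with $\lambda=\mu=\aleph_0$ says that pure monomorphisms between countable groups generate. Those between finitely presentable groups generate only split monomorphisms, so the bound $\mu^+$ cannot in general be replaced by $\mu$.

\begin{cor}\label{add-cor}
Let $\ck$ be a locally presentable additive category.
\begin{enumerate}
\item Every coherent accessible cellular category $(\ck,\cm)$ is stable.
\item A left cancellable cellular category $(\ck,\cm)$ is combinatorial if and only if $\cm$ is closed under directed colimits in $\ck^2$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $(z_1-z_2+z_3)\varphi=(z_1\varphi_X,z_3\varphi_Y)$, so every $\zeta_\varphi$ splits. This proves (1). Together with Theorem \ref{main}, it also proves sufficiency in (2).

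For necessity, let $f:A\to P$ be a directed colimit of morphisms $f_i\in\cm$, $i\in I$. After pushing out, we may assume that $f_i:A\to P_i$ is a diagram in $A/\ck$. We may also assume that $I$ has a least element $0$. Let $J$ range over the finite subsets of $I$ that contain $0$ and have a greatest element $j$. The diagram morphisms give a split epimorphism $\bigoplus_{i\in J}P_i\to P_j$; let $K_J$ be its kernel. Put $K=\colim_JK_J$ and $Q=\bigoplus_{i\in I}P_i$. Then $P$ is the cokernel of $K\to Q$.

The morphism $A\oplus K_J\to\bigoplus_{i\in J}P_i$, given on $A$ by $f_0$, is isomorphic in $\ck^2$ to $f_j\oplus 1_{K_J}$. So it is in $\cm$, as is its composite with the split monomorphism into $Q$. By Theorem \ref{cont-thm}, $A\oplus K\to Q$ is in $\cm$. Its pushout along the projection $A\oplus K\to A$ is $f$.
\end{proof}

We end by showing that stability does not imply continuity, and that coherence is needed. The first example is built from $\aleph_1$-free groups. These are known not to be deconstructible \cite{HT}, and Cox \cite{Cox} has shown that they have few Galois types. We use neither result.

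\begin{example}\label{ab-ex}
There is an $\aleph_1$-closed cellular class $\cm$ of monomorphisms in $\Ab$ that has a stable independence notion but is not cofibrantly generated. In particular, it is accessible, coherent, retract-closed and $\aleph_1$-continuous.

Let $\cF$ be the category of abelian groups all of whose countable subgroups are free. It is closed under subgroups, $\aleph_1$-directed colimits and, by the Baer--Specker theorem, products. So it is reflective, with a reflector $L:\Ab\to\cF$. It is also closed under transfinite extensions, because a countable subgroup of such an extension inherits a filtration with free factors.

Let $\cn$ consist of the injective homomorphisms in $\cF$ whose cokernel is in $\cF$. By these closure properties, pushouts, transfinite composites and $\aleph_1$-directed colimits of members of $\cn$ are computed as in $\Ab$ and lie in $\cn$. Suppose that $f:A\to B$ and $g:B\to C$ are in $\cF$ and that $gf\in\cn$. Then $f$ is injective, and $B/fA$ is an extension of a subgroup of $C/gfA$ by $\ker g$. So $f\in\cn$.

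Let $\cm$ be the class of monomorphisms $f$ of $\Ab$ with $Lf\in\cn$. Since $L$ preserves colimits, $(\Ab,\cm)$ is an $\aleph_1$-closed cellular category. It is stable by Corollary \ref{add-cor}(1). Now let $B$ be free on $e_0,e_1,\dots$, and let $A_n$ be generated by the elements $e_k-2e_{k+1}$ with $k<n$. Each $A_n$ is a direct summand of $B$. The union $A=\bigcup_nA_n$ is free and $B/A\cong\mathbb{Z}[1/2]$, so $A\to B$ is not in $\cm$. Thus $(\Ab,\cm)$ is not $\aleph_0$-continuous. By Theorem \ref{cont-thm}, it is not combinatorial.
\end{example}

The same chain shows that monomorphisms of abelian groups with free cokernel are not $\aleph_0$-continuous. They form a coherent class, generated by $0\to\mathbb{Z}$. So the hypothesis on split monomorphisms in Theorem \ref{cont-thm} cannot be dropped.

\begin{example}\label{ba-ex}
Let $\ck$ be the category of Boolean algebras, including the one-element algebra $\mathbf{1}$. Monomorphisms form an $\aleph_0$-closed cellular class in $\ck$; closure under pushouts follows from Stone duality. The formula $x\wedge y=0$ is not normal, so this class is not cofibrantly generated, by Theorem \ref{main}.

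Let $\cm$ consist of the monomorphisms and all morphisms to $\mathbf{1}$. As $\mathbf{1}$ maps to no other algebra, $(\ck,\cm)$ is cellular, retract-closed and $\aleph_0$-continuous. It is accessible, the finite algebras being finitely presentable in $\ck_\cm$. Since $\ck_\cm$ has a terminal object, the class of all its commutative squares is a stable independence notion. However, a cell complex with nontrivial codomain uses only monomorphisms as cells. A generating set for $\cm$ would therefore give one for the monomorphisms. So $(\ck,\cm)$ is not combinatorial, although it satisfies condition (1) of Theorem \ref{main} and every hypothesis there except coherence.
\end{example}

\begin{thebibliography}{CFKMR}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem[CP]{CP} R. Carnevale and G. Paolini, \emph{$\mu$-abstract elementary classes of modules}, arXiv:2607.12160.

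\bibitem[Cox]{Cox} S. Cox, \emph{Kaplansky classes and stability}, arXiv:2608.00905.

\bibitem[CFKMR]{CFKMR} S. Cox, J. Feigert, M. Kamsma, M. Mazari-Armida and J. Rosick\'y, \emph{Cofibrant generation of pure monomorphisms in presheaf categories}, arXiv:2506.20278.

\bibitem[CKR]{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030.

\bibitem[HT]{HT} D. Herbera and J. Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. \textbf{229} (2012), 3436--3467.

\bibitem[LPRV]{LPRV} M. Lieberman, L. Positselski, J. Rosick\'y and S. Vasey, \emph{Cofibrant generation of pure monomorphisms}, J. Algebra \textbf{560} (2020), 1297--1310.

\bibitem[LRV19]{LRV19} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Forking independence from the categorical point of view}, Adv. Math. \textbf{346} (2019), 719--772.

\bibitem[LRV23]{LRV23} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Cellular categories and stable independence}, J. Symb. Log. \textbf{88} (2023), 811--834; arXiv:1904.05691.

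\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[MR]{MR} M. Makkai and J. Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra \textbf{218} (2014), 1652--1664.

\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'inek, \emph{On a fat small object argument}, Adv. Math. \textbf{254} (2014), 49--68.

\bibitem[Pal]{Pal} E. A. Palyutin, \emph{Categorical Horn classes, I}, Algebra and Logic \textbf{19} (1980), 377--400.

\bibitem[PR]{PR} L. Positselski and J. Rosick\'y, \emph{Nearly locally presentable categories}, Theory Appl. Categ. \textbf{33} (2018), 253--264.

\bibitem[\v{S}a]{Sar} J. \v{S}aroch, \emph{Approximations and Mittag-Leffler conditions: the tools}, Israel J. Math. \textbf{226} (2018), 737--756.

\bibitem[Sh]{Sh} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, 2nd ed., North-Holland, 1990.

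\bibitem[ST]{SlT} A. Sl\'avik and J. Trlifaj, \emph{Approximations and locally free modules}, Bull. Lond. Math. Soc. \textbf{46} (2014), 76--90.

\end{thebibliography}

\end{document}
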